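\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Singular Bohr-Sommerfeld conditions for 1D Toeplitz operators: a short proof in the hyperbolic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Le Floch's Bohr-Sommerfeld conditions at a hyperbolic critical value, for a self-adjoint Toeplitz operator on a compact Riemann surface. Near each saddle point, two solutions are written as integrals of ordinary Lagrangian sections against a complex power. Conservation of the flux and the uncertainty principle show that they generate all solutions, and the singular actions and indices are read from their values on the critical level. We also extend the argument to an energy interval of fixed size.
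\end{abstract}

\section{Introduction}

Consider a compact connected Riemann surface $M$ with K\"ahler form $\omega$, and two Hermitian holomorphic line bundles $L$ and $K$ over $M$, the Chern curvature of $L$ being $-i\omega$. Berezin-Toeplitz operators \cite{BG,Ch1} act on the spaces $\Hil_k=H^0(M,L^k\otimes K)$, and we are concerned with their spectrum as $k\to+\infty$.

Near a regular value of the principal symbol, the eigenvalues of a self-adjoint Toeplitz operator obey the Bohr-Sommerfeld conditions of Charles \cite{Ch2,Ch3}. Le Floch obtained the corresponding conditions at a non-degenerate extremum \cite{LFell}, and then at a level containing saddle points \cite{LF}. The latter work builds on the pseudodifferential theory of Colin de Verdi\`ere and Parisse \cite{CP1,CP2} and of Colin de Verdi\`ere and V\~u Ng\d{o}c \cite{CVN}. Our purpose is to give a simpler proof of its main theorem.

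\subsection{Main result}\label{ss:main}

Let $A_k$ be a self-adjoint Toeplitz operator with normalized symbol $a_0+\hbar a_1+\dots$. Suppose that $\Gamma_0=a_0^{-1}(0)$ is connected, and that the critical points $s_1,\dots,s_n$ of $a_0$ lying on it ($n\geq1$) are non-degenerate saddles. Then $\Gamma_0$ is a four-valent graph with $2n$ edges. Call $e_1,e_2$ the unstable local edges at a vertex and $e_3,e_4$ the stable ones. Their cyclic order is $(1,3,2,4)$, and we number them so that $a_0>0$ in the sector between $e_1$ and $e_3$, as in the model used in \cite{LF}.

Turn $\Gamma_0$ into a tree $\mathcal T$ by cutting $n+1$ edges in two, so that $\mathcal T$ has $3n+1$ edges. The path in $\mathcal T$ from one side of the $i$-th cut to the other is a cycle $\gamma_i$ of $\Gamma_0$, and these cycles form a basis of $H_1(\Gamma_0,\Z)$. Put
\begin{equation}\label{eq:T}
T(\eps)=\frac{\Gamma(\frac12+i\eps)}{\sqrt{2\pi}}\,k^{-i\eps}\,e^{\frac{\pi\eps}2-\frac{i\pi}4}
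\begin{pmatrix}1&ie^{-\pi\eps}\\ ie^{-\pi\eps}&1\end{pmatrix}.
\end{equation}

\begin{thmintro}[Le Floch \cite{LF}; theorems \ref{thm:system} and \ref{thm:hol} below]
There are real sequences $\eps_j(k)\sim\sum_{\ell\geq0}k^{-\ell}\eps_j^{(\ell)}$, attached to the vertices, and $\theta(\gamma,k)\sim\sum_{\ell\geq0}k^{-\ell}\theta_\ell(\gamma)$, attached to the cycles of $\Gamma_0$, with the following property. The distance from $0$ to the spectrum of $A_k$ is $O(k^{-\infty})$ if and only if some sequence of unit vectors $(z_\alpha)\in\C^{3n+1}$, indexed by the edges of $\mathcal T$, satisfies up to $O(k^{-\infty})$ the $3n+1$ equations
\begin{align}
\begin{pmatrix}z_{\alpha_3}\\ z_{\alpha_4}\end{pmatrix}&=T(\eps_j(k))\begin{pmatrix}z_{\alpha_1}\\ z_{\alpha_2}\end{pmatrix}
&&\text{if $\alpha_m$ contains the local edge $e_m$ at $s_j$,}\label{eq:vertex}\\
z_\alpha&=e^{ik\theta(\gamma_i,k)}z_\beta
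&&\text{if $\gamma_i$ runs in $\mathcal T$ from $\alpha$ to $\beta$.}\label{eq:cut}
\end{align}
The sequence $\eps_j$ is an invariant of $A_k$ near $s_j$. Moreover
\[
\eps_j^{(0)}=\frac{-a_1(s_j)}{|\det\operatorname{Hess}a_0(s_j)|^{1/2}},\qquad
\theta_0(\gamma)=c_0(\gamma),\qquad \theta_1(\gamma)=\tilde c_1(\gamma)+\pi\tilde\epsilon(\gamma),
\]
where the Hessian is taken in Darboux coordinates, and $c_0$, $\tilde c_1$, $\tilde\epsilon$ are the principal action, the singular subprincipal action and the singular index of section \ref{ss:inv}.
\end{thmintro}

Here and below, $k$ may be restricted to any infinite set of positive integers.

The proof in \cite{LF} quantizes the isochore Morse lemma by a Fourier integral operator, which reduces $A_k$ to a model on Bargmann space. A microlocal study of the Bargmann transform then allows one to import the classification of the model's solutions from \cite{CP1}. The phases $\theta$ are the holonomies of a sheaf, and they are computed by regularizing the holonomies of nearby levels as the energy tends to $0$.

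The proof below takes place on $M$ and at the single energy $0$, and needs none of these steps. Of the normal form there remains only a one-sided division (lemma \ref{lm:div}), which is solved by integrals in one variable. The semiclassical results that we quote are those behind the regular Bohr-Sommerfeld conditions.

Several ideas come from earlier work. Superposing WKB states is the method of Maslov and Duistermaat \cite{Du}. For the symbol $x\xi$, our integrals become the homogeneous distributions of \cite{HS,CP1}, whose Fourier transforms give the matrix \eqref{eq:T}. The flux and its use to prove unitarity are due to Helffer and Sj\"ostrand \cite{HS}; see \cite{ILR} for its application to regular levels. Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ} treat a hyperbolic fixed point of a pseudodifferential operator without normal form, by energy estimates and an integral of time-dependent WKB states, and we separate existence from uniqueness as they do. Commutators with quantized equations of the stable and unstable manifolds, as in lemma \ref{lm:nonconc}, are used by Dyatlov \cite{Dy}.

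\subsection{Structure of the article}

Section \ref{s:prelim} states the quoted results. We construct two solutions near a saddle point in section \ref{s:local}, and prove two commutator lemmas in section \ref{s:comm}. The theorem is deduced in section \ref{s:BS}. The last subsection, on which the theorem does not depend, treats energies in a fixed interval; it is the only place where the isochore Morse lemma is used.

\section{Preliminaries and notations}\label{s:prelim}

\subsection{Toeplitz operators}

We usually drop the index $k$. Let $\Pi$ be the orthogonal projector onto $\Hil_k$ for the scalar product $\langle u,v\rangle=\int_M(u,v)\,|\omega|$, and let $\Op(f)=\Pi f:\Hil_k\to\Hil_k$. Hamiltonian vector fields are defined by $\omega(X_f,\cdot)=-df$, and $X=X_{a_0}$. The facts in this subsection are standard \cite{BG,Ch1,Ch3}.

A Toeplitz operator has the form $\Op(f(\cdot,k))+O(k^{-\infty})$, with $f(\cdot,k)\sim\sum k^{-\ell}f_\ell$ in $C^\infty(M)$. Its (contravariant) symbol $\sum\hbar^\ell f_\ell$ can be prescribed arbitrarily, determines it up to $O(k^{-\infty})$, and is real if it is self-adjoint. The principal symbol is $f_0$. The normalized symbol is $(1+\frac\hbar2\Delta)\sum\hbar^\ell f_\ell$, with $\Delta$ the holomorphic Laplacian. Toeplitz operators form an algebra, and the symbol of a product is given by bidifferential operators. If $B,C$ have principal symbols $f,g$, those of $BC$ and $ik[B,C]$ are $fg$ and $X_fg$.

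Let $\C_k$ be the ring of polynomially bounded complex sequences. A sequence $u\in\Hil_k$ is \emph{admissible} if $\|u\|\in\C_k$. The sign $\equiv$ denotes equality up to a \emph{negligible}, that is $O(k^{-\infty})$, term. For sections, ``on an open set $U$'' means uniformly on compact subsets of $U$; when $U=M$, it is equivalent to use the norm of $\Hil_k$. Toeplitz operators are local: for admissible $u$, we have $Bu\equiv0$ on $U$ if $u\equiv0$ on $U$, or if the symbol of $B$ vanishes on $U$.

A \emph{solution on $U$} is an admissible $u$ such that $Au\equiv0$ on $U$. By ellipticity, it is negligible on $U\setminus\Gamma_0$.

\subsection{Lagrangian sections}

Fix a square root $\delta$ of the canonical bundle and write $K=L_1\otimes\delta$. The square of an element of $\delta$ is a covector of type $(1,0)$, which can be restricted to any curve $\Lambda$. A section $b=b'\otimes h$ of $K|_\Lambda$ thus defines a density $|b|^2=|b'|^2|h^2|$ on $\Lambda$. A vector field $Z$ on $\Lambda$ acts by
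\[
\mathcal D_Zb=\nabla_Z^{L_1}b'\otimes h+b'\otimes\mathcal L_Zh,\qquad\text{where } 2h\,\mathcal L_Zh=\mathcal L_Z(h^2).
\]

Let $\Lambda$ be an embedded arc, closed in an open set $\Omega$, let $t$ be a flat unit section of $L|_\Lambda$, and let $V\Subset\Omega$ be open. An admissible $\Psi$ is a \emph{Lagrangian section} over $V$, associated with $(\Lambda,t)$, if
\begin{equation}\label{eq:lag}
\Psi\equiv\Big(\frac k{2\pi}\Big)^{1/4}F^k\,\tilde b(\cdot,k)\quad\text{on }V,\qquad \tilde b(\cdot,k)\sim\sum_{\ell\geq0} k^{-\ell}\tilde b_\ell .
\end{equation}
Here $F$ and the $\tilde b_\ell$ are sections of $L$ and $K$ over $\Omega$ whose $\bar\partial$ vanishes to infinite order along $\Lambda$, with $F=t$ on $\Lambda$ and $|F|<1$ elsewhere. The symbol of $\Psi$ is $\sum\hbar^\ell b_\ell$, where $b_\ell=\tilde b_\ell|_\Lambda$.

\begin{thm}[Charles {\cite[theorems 3.1--3.4]{Ch3}}]\label{thm:lag}\leavevmode
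\begin{enumerate}
\item Every series $\sum\hbar^\ell b_\ell$ is the symbol of a Lagrangian section, unique up to a term negligible on $V$. One obtains it by cutting off the right-hand side of \eqref{eq:lag} outside a neighbourhood of $\overline V$ and applying $\Pi$.
\item For $f\in C_c^\infty(V)$, one has $\int_Mf\,|\Psi|^2|\omega|=\int_\Lambda f\,|b_0|^2+O(k^{-1})$.
\item If $B$ has normalized symbol $f_0+\hbar f_1+\dots$, then $B\Psi$ is a Lagrangian section with symbol $f_0b_0+O(\hbar)$. If $f_0=0$ on $\Lambda$, this symbol is $\hbar(f_1-i\mathcal D_{X_{f_0}})b_0+O(\hbar^2)$.
\end{enumerate}
\end{thm}

When the data depend smoothly on a parameter, so do the symbols, and the remainders are locally uniform; see \cite[section 2]{Ch2} and \cite[section 2]{CL}, which also contain the construction in item 1.

\subsection{Regular case}

On an edge of $\Gamma_0$, define the $1$-form $\kappa$ by $\kappa(X)=-a_1$. Call a section $b$ of $K$ along the edge \emph{flat} if $(a_1-i\mathcal D_X)b=0$. The flat sections are the products $b'\otimes h$ with $b'$ parallel for $\nabla^{L_1}-i\kappa$ and $h^2(X)$ constant. In particular, $|b|^2(X)$ is constant.

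\begin{prop}[Charles {\cite[proposition 3.6]{Ch2}, \cite[section 3.2]{Ch3}}]\label{prop:reg}
Near any compact arc of $\Gamma_0$ containing no vertex, there is a solution $w$ which is a Lagrangian section with non-zero flat principal symbol. Near a point of this arc, every solution is $\equiv zw$ for some $z\in\C_k$.
\end{prop}

The same holds for $A-E$ with $E$ small, uniformly in $E$ and with $w$ depending smoothly on $E$; see also \cite[proposition 5.1]{VN}. Evaluating at a point of the arc shows that $z$ is unique up to $O(k^{-\infty})$. So it is constant along any connected piece of the arc on which the equation holds.

\section{Two microlocal solutions near a saddle point}\label{s:local}

Fix a vertex $s$. By the Morse lemma, $a_0=y\xi$ in coordinates $(y,\xi)$ centred at $s$. Exchanging them if necessary, $\omega=J\,d\xi\wedge dy$ with $J>0$. Setting $x=\int_0^yJ(y',\xi)\,dy'$, we get
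\[
\omega=d\xi\wedge dx,\qquad a_0=\lambda\,x\xi,\qquad \lambda>0,\qquad\lambda(s)=|\det\operatorname{Hess}a_0(s)|^{1/2}.
\]
After possibly changing both signs, $e_1,e_2,e_3,e_4$ are the half-axes $x>0$, $x<0$, $\xi>0$, $\xi<0$. We work on a small square $\Omega=\{|x|,|\xi|<4r\}$ and put $U=\{|x|,|\xi|<r\}$. Functions on $\Omega$ are quantized after being cut off outside a neighbourhood of $\overline U$.

\subsection{A family of Lagrangian sections}

Choose on $\Omega$ a unit frame $t$ of $L$ with $\nabla t=ix\,d\xi\otimes t$. It is flat along the segments $\Lambda_\eta=\{\xi=\eta\}$ and along $\{x=0\}$. By Borel's lemma, there is a smooth function $\phi(\eta,p)$ whose Taylor series along $\{\eta=\xi(p)\}$ is
\[
\sum_{\ell\geq1}\phi_\ell(p)\frac{(\eta-\xi(p))^\ell}{\ell!},\qquad \phi_1=x,\qquad \phi_{\ell+1}=\bar\partial\phi_\ell/\bar\partial\xi .
\]
Then $\bar\partial(e^{i\phi}t)=i(\bar\partial\phi+x\bar\partial\xi)e^{i\phi}t$ vanishes to infinite order there. Write $\zeta=\phi_2$. The form $\alpha=dx-\zeta\,d\xi$ has type $(1,0)$ and $i\alpha\wedge\bar\alpha=2(\Im\zeta)\,\omega$, so $\Im\zeta>0$. For small $r$ we therefore have
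\begin{equation}\label{eq:phi}
\phi=x(\eta-\xi)+\tfrac12\zeta(\eta-\xi)^2+O(|\eta-\xi|^3),\qquad \Im\phi\geq c(\eta-\xi)^2,\quad c>0.
\end{equation}

Let $t_1$ be a unit frame of $L_1$, and $\nu$ a frame of $\delta$ with $\nu^2=dx-\zeta\,d\xi$. For $|\eta|\leq2r$, let $\Psi_\eta$ be the Lagrangian section over $\{|x|,|\xi|<3r\}$ associated with $(\Lambda_\eta,t)$ and with symbol $t_1\otimes\nu$. We construct it as in theorem \ref{thm:lag}, with $F=e^{i\phi}t$ and an amplitude $\tilde b$ smooth in $(\eta,p)$.

\begin{lm}\label{lm:H}
There is a Toeplitz operator $H$, with principal symbol $x\xi$ on $U$, such that
\[
H\Psi_\eta\equiv\frac1{ik}\Big(\eta\partial_\eta+\frac12\Big)\Psi_\eta\quad\text{on $U$, uniformly in $\eta$.}
\]
\end{lm}

\begin{proof}
Since the $\Lambda_\eta$ foliate a neighbourhood of $\overline U$, the symbols of a smooth family of Lagrangian sections $\Psi'_\eta$ fit together into a series of sections of $K$ near $\overline U$. If its first term on $U$ is $\hbar^\ell f\,t_1\otimes\nu$, subtracting $k^{-\ell}\Op(f)\Psi_\eta$ removes that term. By induction and Borel summation, $\Psi'_\eta\equiv H\Psi_\eta$ on $U$ for a Toeplitz operator $H$ independent of $\eta$.

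Apply this to the right-hand side in the statement. It is a family of Lagrangian sections with amplitude $\eta(\partial_\eta\phi)\tilde b+\frac1{ik}(\eta\partial_\eta+\frac12)\tilde b$, whose principal symbol is $x\xi\,t_1\otimes\nu$ by \eqref{eq:phi}.
\end{proof}

\subsection{Construction of the solutions}

Write $B\simeq C$ if the symbols of $B$ and $C$ agree on $U$ to all orders.

\begin{lm}\label{lm:div}
There are Toeplitz operators $G,G'$ and a complex sequence $\eps\sim\sum_{\ell\geq0} k^{-\ell}\eps^{(\ell)}$ such that
\[
AG\simeq G'(H-k^{-1}\eps),\qquad \eps^{(0)}=-a_1(s)/\lambda(s).
\]
The principal symbol $g$ of $G$ does not vanish on $U$, and $g(s)=1$.
\end{lm}

\begin{proof}
Let $W=\Op(\lambda)$. Then $A\simeq WH+k^{-1}R$ for a Toeplitz operator $R$, whose principal symbol we write $\lambda\mu$. Since $H\Psi_0\equiv\frac1{2ik}\Psi_0$, the symbol of $A\Psi_0$ begins with $\hbar\lambda(\mu-\frac i2)\,t_1\otimes\nu$. On $\Lambda_0$ we have $X=\lambda x\partial_x$ and $\nu^2=dx$, so by theorem \ref{thm:lag} the same term equals $\hbar(a_1-\frac i2\lambda)\,t_1\otimes\nu$ at $s$. Hence $\mu(s)=a_1(s)/\lambda(s)$, and we set $\eps^{(0)}=-\mu(s)$.

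Let $Y=X_{x\xi}=x\partial_x-\xi\partial_\xi$. If $f$ is smooth and $f(s)=0$, the smooth function
\[
f^\sharp(x,\xi)=\int_0^xf(y,0)\frac{dy}y-\int_0^\xi f(0,y)\frac{dy}y
\]
satisfies $Yf^\sharp=f$ on the cross $\{x\xi=0\}$. If $C$ has principal symbol $c$, the operator
\[
AC-WC(H-k^{-1}\eps)\simeq W[H,C]+k^{-1}(R+\eps W)C
\]
has on $U$ the symbol
\begin{equation}\label{eq:step}
\hbar\lambda\big(-iYc+(\mu+\eps^{(0)})c\big)+O(\hbar^2).
\end{equation}

Start with $g=\exp(-i(\mu+\eps^{(0)})^\sharp)$, $G=\Op(g)$, $G'=WG$ and $\eps=\eps^{(0)}$. By \eqref{eq:step}, the leading coefficient of the error $AG-G'(H-k^{-1}\eps)$ vanishes on the cross. It is thus of the form $q\,x\xi$ with $q$ smooth, and adding $k^{-1}\Op(q)$ to $G'$ removes it.

Suppose now that the symbol of the error is $\hbar^{N+1}\lambda gf+O(\hbar^{N+2})$ on $U$, with $N\geq1$. Put
\[
\eps^{(N)}=-f(s),\qquad h=-i(f+\eps^{(N)})^\sharp,\qquad C=\Op(gh),
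\]
and add $k^{-N}C$, $k^{-N}WC$, $k^{-N}\eps^{(N)}$ to $G$, $G'$, $\eps$ respectively. By \eqref{eq:step}, the coefficient of $\hbar^{N+1}$ becomes $\lambda g(f+\eps^{(N)}-iYh)=0$ on the cross. As before, a term $k^{-N-1}\Op(q)$ in $G'$ removes it. Borel summation ends the proof.
\end{proof}

Put $\sigma=\frac12-i\eps$; its real part tends to $\frac12$. Let $\eta_\pm^{\sigma-1}$ be $|\eta|^{\sigma-1}$ for $\pm\eta>0$ and $0$ otherwise, and choose $\vartheta\in C_c^\infty(-2r,2r)$ equal to $1$ on $[-r,r]$. Define
\begin{equation}\label{eq:u}
v_\pm=\Big(\frac k{2\pi}\Big)^{1/2}\int\vartheta(\eta)\,\eta_\pm^{\sigma-1}\,\Psi_\eta\,d\eta,\qquad u_\pm=Gv_\pm .
\end{equation}
Apply lemma \ref{lm:H} and integrate by parts. There is no boundary term since $\Re\sigma>0$, and the term containing $\vartheta'$ is negligible on $U$ by \eqref{eq:phi}. We find $Hv_\pm\equiv\frac1{ik}(\frac12-\sigma)v_\pm=k^{-1}\eps v_\pm$ on $U$. By lemma \ref{lm:div}, \emph{$u_+$ and $u_-$ are solutions on $U$}.

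\subsection{Values on the local edges}

Introduce the matrix
\begin{equation}\label{eq:S}
S=\frac{\Gamma(\sigma)\,k^{i\eps}}{\sqrt{2\pi}}\begin{pmatrix}e^{i\pi\sigma/2}&e^{-i\pi\sigma/2}\\ e^{-i\pi\sigma/2}&e^{i\pi\sigma/2}\end{pmatrix}
=S_{11}\begin{pmatrix}1&-ie^{-\pi\eps}\\-ie^{-\pi\eps}&1\end{pmatrix}.
\end{equation}
Since $\Im\eps=O(k^{-1})$, the moduli of its entries have positive limits. For real $\eps$ we have $S=T(\eps)^*=T(\eps)^{-1}$, because $|\Gamma(\frac12+i\eps)|^2=\pi/\cosh(\pi\eps)$. Using the principal square root, define a section $b^{(m)}$ of $K$ along $e_m\cap U$ by
\begin{equation}\label{eq:b}
b^{(m)}=\begin{cases}g\,|x|^{-\frac12+i\eps^{(0)}}\,t_1\otimes\nu,&m=1,2,\\[2pt]
g\,|\xi|^{-\frac12-i\eps^{(0)}}\,t_1\otimes(-i\zeta)^{-1/2}\nu,&m=3,4.\end{cases}
\end{equation}

\begin{lm}\label{lm:values}
Let $p\neq s$ be a point of $e_m\cap U$. Up to $O(k^{-\infty})$, the pair $(u_+(p),u_-(p))$ is the $m$-th row of the $4\times2$ matrix $\binom S{\mathrm{Id}}$, multiplied by a sequence with a complete expansion
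\[
I(p,k)\sim\Big(\frac k{2\pi}\Big)^{1/4}t^k(p)\Big(b^{(m)}(p)+\sum_{\ell\geq1}k^{-\ell}b_\ell^{(m)}(p)\Big).
\]
The sections $b^{(m)}$ are flat.
\end{lm}

\begin{proof}
In the frame $(k/2\pi)^{1/4}t^k\otimes t_1\otimes\nu$, theorem \ref{thm:lag} gives
\[
u_\pm(p)\equiv\Big(\frac k{2\pi}\Big)^{1/2}\int\eta_\pm^{\sigma-1}\psi(\eta)\,d\eta,\qquad \psi(\eta)=e^{ik\phi(\eta,p)}\beta(\eta,k),
\]
where $\beta\sim\sum k^{-\ell}\beta_\ell$ is compactly supported and $\beta_0(\xi(p))=g(p)$. We use non-stationary and stationary phase for phases with non-negative imaginary part \cite[theorems 7.7.1 and 7.7.5]{Ho}.

Let $p=(0,\xi)$. By \eqref{eq:phi}, only a small neighbourhood of $\eta=\xi$ contributes, so $u_\pm(p)\equiv0$ if $\pm\xi<0$. If $\pm\xi>0$, then $\eta=\xi$ is a critical point with value $0$ and second derivative $\zeta$. We get an expansion with first term $g(p)|\xi|^{-\frac12-i\eps^{(0)}}(-i\zeta)^{-1/2}$.

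Let $p=(x,0)$, and put $\hat\psi(y)=\frac k{2\pi}\int e^{-iky\eta}\psi(\eta)\,d\eta$. The formula for the Fourier transform of $\eta_\pm^{\sigma-1}$, with $0<\Re\sigma<1$, gives
\[
\int\eta_\pm^{\sigma-1}\psi(\eta)\,d\eta=\Gamma(\sigma)k^{-\sigma}\int e^{\pm\frac{i\pi\sigma}2\sgn y}\,|y|^{-\sigma}\hat\psi(y)\,dy .
\]
By \eqref{eq:phi} and non-stationary phase, $\hat\psi(y)=O((k+k|y|)^{-\infty})$ outside any neighbourhood of $y=x$. So we may insert a cutoff $\vartheta_1(y)$, equal to $1$ near $x$ and supported in $\{xy>0\}$. Thus $u_\pm(p)$ is, up to $O(k^{-\infty})$, the required entry of $S$ times
\begin{equation}\label{eq:double}
\frac k{2\pi}\iint e^{ik(\phi(\eta,p)-y\eta)}\,\vartheta_1(y)|y|^{-\sigma}\beta(\eta,k)\,d\eta\,dy,
\end{equation}
which is the same for both signs. The only critical point is $(\eta,y)=(0,x)$, with value $0$ and Hessian $\left(\begin{smallmatrix}\zeta&-1\\-1&0\end{smallmatrix}\right)$. The factor $\det(\mathrm{Hessian}/i)^{-1/2}$ equals $1$, as one sees by deforming $\zeta$ to $0$. Hence \eqref{eq:double} has an expansion with first term $g(p)|x|^{-\frac12+i\eps^{(0)}}$.

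Finally, dividing $u_+$ or $u_-$ by a non-zero entry of the $m$-th row gives a solution whose value at each $p\in e_m\cap U$ is $\equiv I(p,k)$. By proposition \ref{prop:reg}, $b^{(m)}$ is then a constant multiple of a flat section on every compact arc.
\end{proof}

\section{Two commutator lemmas}\label{s:comm}

Take disjoint squares $U_j$ around the vertices $s_j$ as above. For small $E_1>0$, removing the closed squares $\{|x|,|\xi|\leq r/4\}$ from $\{|a_0|<E_1\}$ leaves disjoint open tubes $V_e$, one for each edge $e$. Each $V_e$ carries a solution $w_e$ given by proposition \ref{prop:reg}; we denote by $t_e$ its flat section of $L$ and by $b_e$ its principal symbol. The tube $V_e$ meets the squares in two \emph{overlaps}, one at each end. Fix real functions $\chi_j\in C_c^\infty(U_j)$ and $\chi_e\in C_c^\infty(V_e)$ whose sum is $1$ near $\Gamma_0$.

On the overlap around the local edge $e_m\subset e$, a solution on $U_j$ is $\equiv z_mw_e$ with $z_m\in\C_k$. We call $z_1,\dots,z_4$ its \emph{coefficients}.

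\subsection{Conservation of the flux}

\begin{lm}\label{lm:flux}
One can multiply each $w_e$ by a real sequence with a positive limit so that, for any two solutions on $U_j$ with coefficients $z_m$ and $z_m'$,
\begin{equation}\label{eq:flux}
z_1\overline{z'_1}+z_2\overline{z'_2}\equiv z_3\overline{z'_3}+z_4\overline{z'_4}.
\end{equation}
\end{lm}

\begin{proof}
For real $\chi$, write $ik[A,\Op(\chi)]\equiv\Op(\Phi_\chi)$, with $\Phi_\chi=X\chi+O(k^{-1})$ real. The terms of the expansion of $\Phi_\chi$ depend linearly and locally on $\chi$, and vanish where $\chi$ is locally constant. If $u,u'$ are solutions near the support of $\chi$, then, since $A$ is self-adjoint,
\begin{equation}\label{eq:green}
\int_M\Phi_\chi\,(u,u')\,|\omega|\equiv ik\int_M\chi\,\big((u,Au')-(Au,u')\big)|\omega|\equiv0 .
\end{equation}
The integrand on the left is negligible away from $\Gamma_0\cap\operatorname{supp}d\chi$. So for $\chi=\chi_e$ or $\chi_j$, only the overlaps contribute.

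Let $N_e$ be the integral of $\Phi_{\chi_e}|w_e|^2$ over the upstream overlap of $V_e$. There, $\chi_e$ goes from $0$ to $1$ along the flow, so theorem \ref{thm:lag} gives
\[
N_e\longrightarrow\int(X\chi_e)\,|b_e|^2=|b_e|^2(X)>0 .
\]
Divide $w_e$ by $N_e^{1/2}$. The upstream integral becomes $1$, and by \eqref{eq:green} the downstream one is $\equiv-1$. Near $\Gamma_0$ in an overlap, $\chi_j=1-\chi_e$ and hence $\Phi_{\chi_j}\equiv-\Phi_{\chi_e}$. Therefore \eqref{eq:green} for $\chi=\chi_j$ is \eqref{eq:flux}.
\end{proof}

We keep this normalization of the $w_e$.

\subsection{Absence of concentration at a vertex}

We have $Xx=\lambda_+x$ and $X\xi=-\lambda_-\xi$, where $\lambda_+=\lambda+\xi\partial_\xi\lambda$ and $\lambda_-=\lambda+x\partial_x\lambda$. We assume $r$ so small that $\lambda_\pm>0$ on $\overline{U_j}$, and extend $\lambda_\pm$ to functions $\geq c>0$ on $M$.

\begin{lm}\label{lm:nonconc}
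A solution on $U_j$ which is negligible outside a compact subset of $U_j$ is negligible on $U_j$.
\end{lm}

\begin{proof}
Apply $\Op(\chi)$ to the solution, with $\chi\in C_c^\infty(U_j)$ equal to $1$ near the compact set. We obtain a solution $u$ on $M$ which is negligible off that set, and it suffices to show that $\|u\|\equiv0$. Let $Q=\Op(x)$ and $P=\Op(\xi)$. Since $A$ is self-adjoint and $Au\equiv0$,
\[
\Re\big\langle ik[A,Q]u,Qu\big\rangle\equiv\Re\big(ik\langle AQu,Qu\rangle\big)=0 .
\]
On the other hand, $ik[A,Q]u\equiv\Op(\lambda_+)Qu+O(k^{-1}\|u\|)$, and $\Op(\lambda_+)\geq c$. It follows that $\|Qu\|\leq Ck^{-1}\|u\|+O(k^{-\infty})$. The same argument with $\lambda_-$ gives this bound for $\|Pu\|$. But $ik[P,Q]u\equiv u+O(k^{-1}\|u\|)$, so
\[
\|u\|^2\leq2k\|Pu\|\|Qu\|+C'k^{-1}\|u\|^2+O(k^{-\infty})\leq C''k^{-1}\|u\|^2+O(k^{-\infty}).\qedhere
\]
\end{proof}

\section{Bohr-Sommerfeld conditions}\label{s:BS}

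\subsection{The transfer matrix}

Fix a vertex $s_j$. On the local edge $e_m\subset e$, let $p_m$ be the point where $|x|+|\xi|=r/2$, and set
\[
d_m=\frac{I(p_m,k)}{w_e(p_m)},\qquad w_m=\frac{d_m}{|d_m|}\,w_e .
\]
By lemma \ref{lm:values}, $|d_m|$ has a positive limit, and $\arg d_m$ has a complete expansion in powers of $k^{-1}$, beginning with
\begin{equation}\label{eq:arg}
\arg d_m=k\arg(t/t_e)+\arg(b^{(m)}/b_e)+O(k^{-1}).
\end{equation}
Both quotients are constant along $e_m$. From now on, coefficients are taken with respect to $w_1,\dots,w_4$, which does not affect \eqref{eq:flux}.

\begin{prop}\label{prop:transfer}
The sequence $\eps=\eps_j$ of lemma \ref{lm:div} can be taken real. A vector of $\C_k^4$ consists of the coefficients of a solution on $U_j$ if and only if
\begin{equation}\label{eq:transfer}
\begin{pmatrix}z_3\\z_4\end{pmatrix}\equiv T(\eps)\begin{pmatrix}z_1\\z_2\end{pmatrix}.
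\end{equation}
\end{prop}

\begin{proof}
Let $D=\diag(|d_1|,|d_2|)$ and $D'=\diag(|d_3|,|d_4|)$. By lemma \ref{lm:values}, the coefficients of $u_+$ and $u_-$ are the columns of $\binom{DS}{D'}$. So \eqref{eq:flux} gives
\begin{equation}\label{eq:unit}
S^*D^2S\equiv D'^2 .
\end{equation}
By \eqref{eq:S}, the off-diagonal entry reads $|d_1|^2e^{-\pi\eps}\equiv|d_2|^2e^{-\pi\bar\eps}$. Since $\Im\eps\to0$, comparing arguments yields $\Im\eps\equiv0$. We may thus take $\eps$ real.

Now $S$ is unitary, and \eqref{eq:unit} becomes $D^2S\equiv SD'^2$. The entries of the difference are $(|d_m|^2-|d_{m'+2}|^2)S_{mm'}$, so dividing by $|d_m|+|d_{m'+2}|$ gives $DS\equiv SD'$. Hence the coefficients of $u_+/|d_3|$ and $u_-/|d_4|$ are the columns of $\binom S{\mathrm{Id}}$. As $S=T(\eps)^{-1}$, combinations of these two solutions realize every vector satisfying \eqref{eq:transfer}.

Conversely, subtract from a given solution the combination which has the same $z_3$ and $z_4$. By \eqref{eq:flux}, the coefficients of the difference satisfy $|z_1|^2+|z_2|^2\equiv0$. So the given solution satisfies \eqref{eq:transfer}.
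\end{proof}

Rescaling the $w_m$ does not change $T_{12}T_{21}/(T_{11}T_{22})=-e^{-2\pi\eps}$. Thus, modulo $O(k^{-\infty})$, $\eps_j$ depends only on $A$ near $s_j$, and \eqref{eq:transfer} determines the four $w_m$ up to a common factor.

\subsection{The linear system}

Give an edge $e$ either orientation, and call $e^-$ and $e^+$ its initial and final local edges. Then
\begin{equation}\label{eq:theta}
w_{e^-}=e^{ik\theta(e,k)}w_{e^+},\qquad k\theta(e,k)=\arg d_{e^-}-\arg d_{e^+}.
\end{equation}
For a path $\gamma$ made of oriented edges, let $\theta(\gamma,k)$ be the sum of the $\theta(e,k)$. It is real and has an expansion $\sum_{\ell\geq0}k^{-\ell}\theta_\ell(\gamma)$, in which $\theta_0$ and $\theta_1$ matter only modulo $2\pi$.

\begin{thm}\label{thm:system}
Modulo negligible terms, the $\C_k$-module of solutions on $M$ is isomorphic to that of the solutions of \eqref{eq:vertex}--\eqref{eq:cut} in $\C_k^{3n+1}$. The distance from $0$ to the spectrum of $A$ is $O(k^{-\infty})$ if and only if this system has a solution of norm one, up to $O(k^{-\infty})$.
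\end{thm}

\begin{proof}
A solution on $M$ has $4n$ coefficients, one for each local edge. They satisfy \eqref{eq:transfer} at each vertex. The solution is a multiple of $w_e$ on $V_e$, so they also satisfy
\begin{equation}\label{eq:edge}
z_{e^+}\equiv e^{ik\theta(e,k)}z_{e^-}
\end{equation}
for each edge. If they are all negligible, the solution is negligible on the tubes and off $\Gamma_0$, hence everywhere by lemma \ref{lm:nonconc}.

Conversely, let $z$ satisfy \eqref{eq:transfer} and \eqref{eq:edge}. Proposition \ref{prop:transfer} provides solutions $u_j$ on $U_j$ with these coefficients. On the overlaps, they agree with the solutions $u_e=z_{e^-}w_{e^-}\equiv z_{e^+}w_{e^+}$. By locality,
\[
u=\sum_j\Op(\chi_j)u_j+\sum_e\Op(\chi_e)u_e
\]
is negligible off $\Gamma_0$, and is $\equiv u_j$ on $U_j$ and $\equiv u_e$ on $V_e$. It is a solution on $M$ with coefficients $z$.

To pass to the tree, multiply the four $w_m$ at $s_j$ by $e^{ik\theta(\pi_j,k)}$, where $\pi_j$ is the path from $s_1$ to $s_j$ in $\mathcal T$. This preserves \eqref{eq:transfer} and the phases of cycles. It makes $\theta(e,k)$ vanish on uncut edges, whose two coefficients then merge into one unknown. On the cut edge of $\gamma_i$, oriented like $\gamma_i$, it makes $\theta(e,k)$ equal to $\theta(\gamma_i,k)$. Since $\gamma_i$ starts in $\mathcal T$ on the half containing $e^+$ and ends on the half containing $e^-$, equation \eqref{eq:edge} becomes \eqref{eq:cut}. This gives the isomorphism.

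Since $A$ is self-adjoint, the spectral condition means that there is a solution on $M$ of norm one. Suppose that an element of either module has norm one. If the norm of its image were not bounded below by a power of $k$ for large $k$, the image would be negligible along a subsequence, contradicting injectivity along that subsequence. So the image can be normalized by a factor in $\C_k$.
\end{proof}

\subsection{Singular invariants}\label{ss:inv}

We recall the invariants of \cite{LF}. Represent a cycle by a closed edge path $\gamma$ without backtracking. Let $e^{ic_0(\gamma)}$ and $e^{ic_{L_1}(\gamma)}$ be its holonomies for the Chern connections of $L$ and $L_1$. A passage of $\gamma$ through a vertex $s$ is \emph{straight} if it uses two opposite local edges, and is a \emph{corner} otherwise. For each passage, choose a point $p$ on the arrival edge and a point $p'$ on the departure edge. Let $\gamma'$ be $\gamma$ with the arcs $[p,p']$ removed.

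\begin{dfn}[singular subprincipal action]
\[
\tilde c_1(\gamma)=c_{L_1}(\gamma)+\lim_{p,p'\to s}\Big(\int_{\gamma'}\kappa+\sum_{\text{corners}}\pm\,\eps_s^{(0)}\ln\big|\omega_s(\overrightarrow{sp},\overrightarrow{sp'})\big|\Big).
\]
The sign is $+$ if the corner is run through in the direction of the flow, and $-$ if not. At a straight passage the limit is a principal value: the ratio of the distances from $p$ and $p'$ to $s$ tends to $1$.
\end{dfn}

The limit exists because, up to smooth forms, $\kappa$ equals $\eps_s^{(0)}dx/x$ on $e_1,e_2$ and $-\eps_s^{(0)}d\xi/\xi$ on $e_3,e_4$. It does not depend on the chart in which the two vectors are formed.

\begin{dfn}[singular index]
Round off the corners of $\gamma$ to get an immersed curve. Put $\epsilon=0$ if $\delta$ has a continuous section $h$ along this closed curve with $h^2(\dot\gamma)>0$, and $\epsilon=1$ otherwise. At a corner, put $\rho=1$ if the departure edge follows the arrival edge in the cyclic order $(1,3,2,4)$, and $\rho=-1$ if it precedes it. Then
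\[
\tilde\epsilon(\gamma)=\epsilon+\frac14\sum_{\text{corners}}\rho .
\]
\end{dfn}

\begin{thm}\label{thm:hol}
Modulo $2\pi$, one has $\theta_0(\gamma)=c_0(\gamma)$ and $\theta_1(\gamma)=\tilde c_1(\gamma)+\pi\tilde\epsilon(\gamma)$.
\end{thm}

\subsection{Computation of the singular holonomy}

\begin{proof}[Proof of theorem \ref{thm:hol}]
Extend the sections $t$ and $b^{(m)}$ at the two ends of an oriented edge $e$ to flat sections $t_{e^\pm}$ and $b_{e^\pm}$ along $e$. By \eqref{eq:arg} and \eqref{eq:theta},
\[
t_{e^-}=e^{i\theta_0(e)}t_{e^+},\qquad b_{e^-}\in\R_{>0}\,e^{i\theta_1(e)}\,b_{e^+}.
\]
As $t$ is continuous at each vertex, the first relation gives $\theta_0(\gamma)=c_0(\gamma)$.

The second says that $\theta_1(\gamma)$ is the phase of the holonomy of the following transport in $K$: follow flat sections along $\gamma'$, and at a passage from $e_m$ to $e_{m'}$ send $b^{(m)}(p)$ to $b^{(m')}(p')$. We compare it with a reference transport, rounding each corner between $p$ and $p'$. The reference is the product of the Chern transport in $L_1$ along $\gamma$ and of the transport in $\delta$ that keeps $h^2(\dot\gamma)$ constant along the rounded curve. Its holonomy has phase $c_{L_1}(\gamma)+\pi\epsilon$.

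Along $\gamma'$, the phase of our transport exceeds that of the reference by $\int_{\gamma'}\kappa$. At a passage, we read the excess from the three factors in \eqref{eq:b}.

\emph{The factor $g\,t_1$} is continuous and non-zero at $s$. It contributes $o(1)$ as $p,p'\to s$.

\emph{The powers of $|x|$ and $|\xi|$} contribute $\eps_s^{(0)}\ln|\xi(p)x(p')|$ from a stable to an unstable edge, $-\eps_s^{(0)}\ln|x(p)\xi(p')|$ from an unstable to a stable edge, and $o(1)$ at a straight passage. These are the logarithmic terms of $\tilde c_1$.

\emph{The half-form} contributes nothing at a straight passage. At a corner, the phase of $\nu$ relative to the reference is $\frac12\arg\nu^2(\dot\gamma)$, followed continuously, where $\nu^2=dx-\zeta\,d\xi$. Suppose that $\gamma$ arrives by $e_3$. There $\dot\gamma=-\partial_\xi$ and $\nu^2(\dot\gamma)=\zeta$, so $(-i\zeta)^{-1/2}\nu$ has relative phase $\pi/4$. During the turn, $\nu^2(\dot\gamma)$ stays in the closed upper half-plane, and it ends at $1$ on $e_1$ or at $-1$ on $e_2$. The relative phase of $\nu$ is then $0$ or $\pi/2$. The contribution is $-\pi/4$ or $\pi/4$, which is $\rho\pi/4$ in both cases. For an arrival by $e_4$, replace $\dot\gamma$ by $-\dot\gamma$ and exchange $e_1$ with $e_2$; neither the contribution nor $\rho$ changes. Reversing a corner changes the sign of both.

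Adding these terms and letting $p,p'\to s$ gives $\theta_1(\gamma)=\tilde c_1(\gamma)+\pi\tilde\epsilon(\gamma)$.
\end{proof}

This completes the proof of the theorem of section \ref{ss:main}.

\subsection{Spectral parameter dependence}

The same integrals describe the spectrum in an interval of fixed size, with the help of two classical facts.
\begin{itemize}
\item[(a)] The Darboux coordinates at $s_j$ can be chosen so that $x\xi=f_j(a_0)$, with $f_j$ smooth, $f_j(0)=0$ and $f_j'>0$ (the isochore Morse lemma \cite{CV}).
\item[(b)] Every smooth function on a square centred at the origin has the form $Yh+c(x\xi)$, with $h$ and $c$ smooth. If it vanishes to infinite order at the origin, one can take $c=0$.
\end{itemize}
For germs, (b) is in \cite[section 3.2]{MV}. A remainder vanishing near the origin is then removed by integrating along the flow of $Y$ from the diagonals $|x|=|\xi|$.

\begin{prop}
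There are $E_0>0$ and real functions
\[
\eps_j(E,k)\sim kf_j(E)+\sum_{\ell\geq0}k^{-\ell}\eps_j^{(\ell)}(E),\qquad\theta(\gamma,E,k)\sim\sum_{\ell\geq0}k^{-\ell}\theta_\ell(\gamma,E),
\]
with smooth coefficients and uniform remainders on $[-E_0,E_0]$, which reduce to the previous sequences at $E=0$ and have the following property. For every sequence $E_k\in[-E_0,E_0]$, theorem \ref{thm:system} holds for $A_k-E_k$, with $\eps_j(E_k,k)$ and $\theta(\gamma,E_k,k)$.
\end{prop}

\begin{proof}
Use the coordinates (a) and write $f=f_j$. Then $a_0-E$ is a positive smooth multiple of $x\xi-f(E)$. The family $\Psi_\eta$ and the operator $H$ do not depend on $E$. Four steps have to be revisited.

\emph{Division.} In the induction of lemma \ref{lm:div}, replace $A$, $H$, $\eps$ by $A-E$, $H-f(E)$, $\eps-kf(E)$, and let all symbols depend on $E$. The cross is replaced by the regular hypersurface $\{(p,E):x\xi=f(E)\}$, and a smooth function vanishing on it is divisible by $x\xi-f(E)$. Each step asks us to write a function on this hypersurface as $Yh$ plus a function of $E$. The hypersurface is parametrized by $p$, so this is (b). Since $\eps^{(0)}(0)$ is real, $|\Re\sigma-\frac12|\leq\frac14$ for small $E$ and large $k$, and \eqref{eq:u} defines two solutions.

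\emph{Values.} Move $p_m$ to the level $E$, keeping its coordinate $\pm r/2$. In the proof of lemma \ref{lm:values}, the two phases become
\[
\phi-f(E)\ln|\eta|\qquad\text{and}\qquad\phi-y\eta+f(E)\ln|y| .
\]
As $x\xi=f(E)$ at $p_m$, they are critical at $\eta=\xi(p_m)$, with $y=x(p_m)$ for the second. The critical values are real, and the critical points are non-degenerate for small $E$. The discarded terms remain negligible, because $\Gamma(\sigma)e^{\pm i\pi\sigma/2}$ is polynomially bounded by Stirling's formula. So the values of $u_\pm$ at $p_m$ have the same form as before, $|d_m|$ is bounded above and below, and $k^{-1}\arg d_m$ has a uniform expansion with smooth coefficients.

\emph{Commutators and gluing.} Choose $E_0<E_1$ so that the $\chi_j$ and $\chi_e$ add up to $1$ near $\{|a_0|\leq E_0\}$. Solutions are negligible outside this set, proposition \ref{prop:reg} is uniform in $E$, and commutators with $A-E$ do not depend on $E$. Section \ref{s:comm} therefore applies unchanged, and so does the deduction of theorem \ref{thm:system} from proposition \ref{prop:transfer}.

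\emph{Reality.} For fixed $\tau\in\R$, the sequence $\eps(\tau/k,k)$ is bounded and its imaginary part is $O(k^{-1})$. The first paragraph of the proof of proposition \ref{prop:transfer} then gives $\Im\eps(\tau/k,k)\equiv0$. Expanding in $k^{-1}$ and $\tau$ shows that each $\Im\eps^{(\ell)}$ vanishes to infinite order at $E=0$, whatever choices were made in the division. By the last part of (b), we may therefore take $\eps^{(\ell)}$ real at each step. The rest of the proof of proposition \ref{prop:transfer} uses no lower bound on the entries of $S$, and applies as it stands.
\end{proof}

\end{document}
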